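\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\jv}{\langle v\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{\bf\Large Global regularity for the 3D axially symmetric\\
Vlasov--Navier--Stokes system with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}
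\maketitle

\begin{abstract}
We prove that the three-dimensional incompressible Vlasov--Navier--Stokes
system is globally well posed for data of arbitrary size that are invariant
under rotations about an axis and reflections in the planes containing it.
The particles may have nonzero azimuthal velocities. They may also be subject
to gravity, to Brownian noise, and to a self-consistent Coulomb or Newton
force of any strength. The $H^1$ norm of the fluid velocity and the maximum of
the particle density grow at most exponentially, and smooth data give smooth
solutions. The density bound needs no symmetry: for general data, a
singularity can only come from the fluid.
\end{abstract}

\tableofcontents

\section{Introduction}

The Vlasov--Navier--Stokes system models a thin spray, that is, a cloud of
small particles that exchanges momentum with a viscous fluid through the
Stokes drag. We study it in the form
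\begin{equation}\label{VNS}
\left\{
\begin{aligned}
&\p_tf+v\cdot\na_xf+\dv_v\big[(u-v+E-ge_3)f\big]=\sigma\Delta_vf,\\
&\p_tu+u\cdot\na u-\Delta u+\na p=F:=j-\rho u,\qquad \dv u=0,\\
&E=-\lambda\na\Phi,\qquad \Phi=\frac1{4\pi|x|}*\rho,\\
&(f,u)|_{t=0}=(f_0,u_0).
\end{aligned}
\right.
\end{equation}
Here $t\ge0$ and $x,v\in\R^3$. The unknowns are the distribution function
$f\ge0$ of the particles, the fluid velocity $u$ and the pressure $p$, and
\[
\rho=\int f\,dv,\qquad j=\int vf\,dv .
\]
The term $F$ is called the Brinkman force. The constants $\sigma\ge0$ and
$g,\lambda\in\R$ measure Brownian noise, gravity and the interaction between
particles, which is repulsive for $\lambda>0$ and attractive for $\lambda<0$.
The classical Vlasov--Navier--Stokes system is the case $\sigma=g=\lambda=0$.

Global weak solutions were constructed in \cite{BDGM,Yu}, in \cite{CKL} with
noise, and in \cite{AKS} for charged particles. In two dimensions the
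large-data theory is well developed: see \cite{HMMM} for uniqueness and
\cite{CKL} for classical solutions. In three dimensions, global strong
solutions have been obtained under smallness assumptions. For $\sigma=0$ we
refer to Han-Kwan--Moussa--Moyano \cite{HMM}, Han-Kwan \cite{HK}, Danchin
\cite{Dan} and, with gravity, Ertzbischoff \cite{Ert}. For $\sigma>0$ we refer
to Goudon--He--Moussa--Zhang \cite{GHMZ} and Dechicha \cite{Dec}. For large
data there are conditional results, such as the uniqueness criterion of
\cite{HMMM3} and the regularity criteria of \cite{WWYY}.

For $f=0$, system \eqref{VNS} is the Navier--Stokes system, so a large-data
result requires some structure. The classical one is axial symmetry without
swirl, for which global regularity is due to Ladyzhenskaya \cite{Lad} and
Ukhovskii--Yudovich \cite{UY}; see also \cite{LMNP,Abi,GS}. Hmidi--Rousset
\cite{HR} extended it to the Boussinesq system, where the particles are
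replaced by a transported scalar. On the kinetic side, the Vlasov--Poisson
system is globally regular by Pfaffelmoser \cite{Pfa}, Schaeffer \cite{Sch}
and Lions--Perthame \cite{LP}, and so is its Fokker--Planck version by Bouchut
\cite{Bou}. We prove global regularity for the coupled system \eqref{VNS} in
the swirl-free class. To our knowledge, this is the first global regularity
theorem for \eqref{VNS} with large three-dimensional data, even when
$\sigma=g=\lambda=0$.

\subsection{The axisymmetric system in cylindrical coordinates}

Let $(r,\theta,z)$ be cylindrical coordinates about the $x_3$-axis, with frame
$(e_r,e_\theta,e_3)$. We call $(f,u)$ \emph{symmetric} if
\begin{equation}\label{sym}
f(Rx,Rv)=f(x,v),\qquad u(Rx)=Ru(x)
\end{equation}
for every orthogonal matrix $R$ with $Re_3=e_3$. For the fluid this means
\[
u=u_r(r,z)e_r+u_z(r,z)e_3,\qquad \curl u=\om e_\theta,\qquad
\om=\p_zu_r-\p_ru_z .
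\]
For the particles it means that $f$ is axisymmetric and even in
$v\cdot e_\theta$. The quantity $\Om=\om/r$ then satisfies
\begin{equation}\label{Omega}
\p_t\Om+u\cdot\na\Om-\Big(\Delta+\frac2r\p_r\Big)\Om
=\frac{\p_zF_r-\p_rF_z}{r}.
\end{equation}
Two difficulties are visible. The usual $L^2$ estimate for \eqref{Omega} asks
for $F/r\in L^2$, whereas $F_z$ does not vanish on the axis. Moreover, the
energy identity does not even bound $F$ in $L^2$, because $\rho$ obeys no
maximum principle.

We use the following notation.
\begin{itemize}
\item $\|\cdot\|_p$ is the $L^p$ norm, $L^p_TY=L^p(0,T;Y)$,
$\jv=(1+|v|^2)^{1/2}$, and $\Lambda(s)=\log(e+1/s)$.
\item $\cX_T$ is the space of divergence-free fields
$u\in C([0,T];H^1)\cap L^2_TH^2$ with $\p_tu\in L^2_TL^2$. The Leray projector
is $\mathbb P$.
\item $C$ is a constant that may change from line to line. $C_T$ stands for
$Ce^{CT}$, where $C$ depends only on the data and the parameters.
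\item $\mathbb W$ is the law of a Brownian motion $B$ in $\R^3$, $\mathbb E$ is
the corresponding expectation, and $\mu=f_0\,dx\,dv\otimes\mathbb W$.
\end{itemize}

\subsection{Main results}

\begin{condition}[admissible data]\label{cond}
The field $u_0\in H^1(\R^3)$ is divergence free, $f_0\ge0$, and for some $q>5$
\[
\|\jv^qf_0\|_\infty<\infty,\qquad
\iint(1+|x|^2+|v|^2)f_0\,dx\,dv<\infty .
\]
\end{condition}

The characteristics of \eqref{VNS} are the solutions of
\begin{equation}\label{char}
dX=V\,dt,\qquad dV=\big(b(t,X)-V\big)dt+\sqrt{2\sigma}\,dB,\qquad
(X,V)(0)=(x,v),
\end{equation}
where $b=u+E-ge_3$. By a \emph{strong solution} on $[0,T]$ we mean a pair
$(f,u)$ such that
\[
u\in\cX_T,\qquad \na u\in L^1_TL^\infty,\qquad \rho\in L^\infty_TL^\infty,
\]
the fluid equation holds, and $f(t)$ is the image of $\mu$ under $(X,V)(t)$.
By It\^o's formula, $f$ then solves the kinetic equation in the sense of
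distributions. When $\sigma=0$, it is the usual solution given by the method
of characteristics.

\begin{theorem}\label{main1}
Let $\sigma\ge0$ and $g,\lambda\in\R$. For all symmetric data satisfying
Condition \ref{cond}, system \eqref{VNS} has a unique global strong solution.
It is symmetric, and
\begin{equation}\label{growth}
\|u(t)\|_{H^1}^2+\int_0^t\|\na^2u\|_2^2\,ds+\|\jv^qf(t)\|_\infty\le Ce^{Ct}
\qquad\text{for all }t\ge0 .
\end{equation}
If moreover $u_0\in H^k$ for all $k$ and $f_0$ is a Schwartz function, then
all derivatives in $(x,v)$ of $u$, $E$ and $\jv^kf$, $k\ge0$, are bounded on
every finite time interval.
\end{theorem}

\begin{remark}
If $\sigma=0$, then $\|f(t)\|_\infty=e^{3t}\|f_0\|_\infty$. An exponential on
the right of \eqref{growth} is therefore necessary.
\end{remark}

The kinetic part of the theorem holds without symmetry.

\begin{theorem}\label{main2}
For all data satisfying Condition \ref{cond}, system \eqref{VNS} has a unique
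strong solution on a maximal interval $[0,T^*)$, and
\begin{equation}\label{kin}
\|\jv^qf(t)\|_\infty+\int_0^t\big(\|u\|_\infty+\|F\|_2^2\big)\,ds\le Ce^{Ct}
\qquad\text{for all }t<T^* .
\end{equation}
If $T^*<\infty$, then $\|\na u(t)\|_2\to\infty$ as $t\to T^*$.
\end{theorem}

For $\sigma=g=\lambda=0$, density bounds on finite time intervals go back to
\cite{HMMM,HMM}. Theorem \ref{main2} adds the self-consistent field and the
noise. We make no claim that $T^*=\infty$ without symmetry, or when the fluid
has swirl.

\subsection{Strategy of the proof}

Let $P^3$ be the size of $\rho$ on $[0,T]$. The friction term in the energy
identity gives $\|F\|_{L^2_TL^2}^2\le C_TP^3$. A form of the estimate of
Foias--Guillop\'e--Temam \cite{FGT} turns this into
\[
\int_0^T\|u\|_\infty\,dt\le C_TP^{3/4}.
\]
Next, the decomposition of Pfaffelmoser and Schaeffer \cite{Pfa,Sch} bounds
the integral of $|E|$ along a characteristic by $C_TP^{2/3}$, outside a very
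small set of Brownian paths. These two integrals control the spread of the
velocities, and hence the density. We obtain $P\le C_TP^{3/4}$, which bounds
$P$.

It remains to treat a swirl-free fluid driven by a force that is only square
integrable. We estimate
\[
N=\int\om^2\min\{1,\ell^2/r^2\}\,dx .
\]
For $r>\ell$ this is the $L^2$ norm of $\Om$, so there is no vortex stretching.
For $r<\ell$ it is the enstrophy, so the force causes no singularity. The
remaining stretching term lives near the axis. We absorb it in the dissipation
by a Hardy--Sobolev inequality instead of using Gr\"onwall's lemma, as Li
\cite{Li} does for the singular axis term of the Boussinesq system. The result
is
\[
\frac{dN}{dt}+G\le C(\ell N)^{1/2}G+C\|F\|_2^2,
\]
where $G$ is the dissipation of $N$. The forcing term does not depend on
$\ell$, so the inequality closes once $\ell$ is small.

Section \ref{pre} collects the tools, and Section \ref{proofs} contains the
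proofs.

\section{Preliminary}\label{pre}

We begin with standard facts on the Poisson equation. The first two follow by
splitting an integral at a suitable radius, and the last is due to Loeper
\cite{Loe}.

\begin{lemma}\label{pot}
Let $f\ge0$, $\rho=\int f\,dv\in L^1\cap L^\infty$ and
$\Phi=(4\pi|x|)^{-1}*\rho$. Then
\begin{gather}
\|\rho\|_{5/3}\le C\|f\|_\infty^{2/5}\Big(\iint|v|^2f\Big)^{3/5},\label{p1}\\
\sup_x\int\frac{\rho(y)}{|x-y|^2}\,dy
\le C\|\rho\|_{5/3}^{5/9}\|\rho\|_\infty^{4/9},\label{p2}\\
\|\na\Phi\|_2^2=\int\rho\Phi\le C\|\rho\|_{6/5}^2
\le C\|\rho\|_1^{7/6}\|\rho\|_{5/3}^{5/6},\label{p3}\\
|\na\Phi(x)-\na\Phi(y)|
\le C(\|\rho\|_1+\|\rho\|_\infty)\,|x-y|\,\Lambda(|x-y|^2).\label{p4}
\end{gather}
If $\rho_1,\rho_2$ are two such densities with equal masses and finite second
moments, and $W_2$ is the quadratic Wasserstein distance, then
\begin{equation}\label{p5}
\|\na\Phi_1-\na\Phi_2\|_2\le\max_i\|\rho_i\|_\infty^{1/2}\,W_2(\rho_1,\rho_2).
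\end{equation}
\end{lemma}

Next we recall the local theory of the Navier--Stokes system
\begin{equation}\label{NS}
\p_tu+u\cdot\na u-\Delta u+\na p=F,\qquad \dv u=0,\qquad u(0)=u_0 .
\end{equation}

\begin{lemma}\label{locNS}
Let $u_0\in H^1$ be divergence free. There are $T_1\in(0,1]$ and $M_1$,
depending only on a bound for $\|u_0\|_{H^1}$, with the following property. If
$T\le T_1$ and $\|F\|_{L^2_TL^2}+\|F\|_{L^2_TL^6}\le1$, then \eqref{NS} has a
unique solution in $\cX_T$, and
$\|u\|_{\cX_T}+\|\na u\|_{L^1_TL^\infty}\le M_1$.
\end{lemma}

\begin{proof}
The statement in $\cX_T$ is classical \cite{CF}. For the last bound, use
Duhamel's formula with $\|\na e^{t\Delta}\mathbb Pw\|_\infty\le Ct^{-3/4}\|w\|_6$
and $\|u\cdot\na u\|_6\le C\|u\|_{H^2}^2$.
\end{proof}

Finally, consider \eqref{char} for a given field $b$ such that, for some
$a\in L^1(0,T)$,
\[
|b(t,x)|\le a(t),\qquad |b(t,x)-b(t,y)|\le a(t)|x-y|\,\Lambda(|x-y|^2).
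\]
Put
\[
\xi_t=\sqrt{2\sigma}\Big(B_t-\int_0^te^{\tau-t}B_\tau\,d\tau\Big),\qquad
\xi^*=\sup_{t\le T}|\xi_t| .
\]
Then $\mathbb E(\xi^*)^k\le C_kT^{k/2}$ for every $k>0$. For each continuous
path $B$, the pair $(X,V-\xi)$ solves an ordinary differential equation whose
vector field is log-Lipschitz and has divergence $-3$. Hence the flow
$Z^B_t:(x,v)\mapsto(X,V)(t)$ is a homeomorphism that multiplies Lebesgue measure
by $e^{-3t}$. The image of $\mu$ at time $t$ has the density
\begin{equation}\label{rep}
f(t)=\mathbb Ef^B(t),\qquad f^B(t)=e^{3t}f_0\circ(Z^B_t)^{-1}.
\end{equation}
In particular $\|f(t)\|_\infty\le e^{3t}\|f_0\|_\infty$. For $s\le t$ we have
\begin{equation}\label{Vel}
V(t)=e^{s-t}V(s)+\int_s^te^{\tau-t}b(\tau,X(\tau))\,d\tau+\xi_t-e^{s-t}\xi_s .
\end{equation}

\begin{lemma}\label{spread}
Fix a path $B$. Suppose that $\int_0^T|b(t,X(t))|\,dt\le\beta$ for all
characteristics driven by $B$. Then, for $t\le T$ and $\rho^B=\int f^B\,dv$,
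\begin{gather}
\|\rho^B(t)\|_\infty\le Ce^{3t}\|\jv^qf_0\|_\infty(1+\beta)^3,\label{s1}\\
\|\jv^qf^B(t)\|_\infty\le Ce^{3t}\|\jv^qf_0\|_\infty(1+\beta+\xi^*)^q,\label{s2}\\
|X(t)|+|V(t)|\le(1+T)\big(|x|+|v|+\beta+\xi^*\big).\label{s3}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{Vel} with $s=0$, the initial velocity of a characteristic satisfies
$|V(0)|\ge(|V(t)-\xi_t|-\beta)_+$. Therefore
\[
f^B(t,x,v)\le e^{3t}\|\jv^qf_0\|_\infty
\big\langle(|v-\xi_t|-\beta)_+\big\rangle^{-q}.
\]
This gives \eqref{s1} and \eqref{s2}. The bound \eqref{s3} follows directly
from \eqref{Vel}.
\end{proof}

One may always take $\beta=\|b\|_{L^1_TL^\infty}$. Since $q>5$, every strong
solution therefore satisfies
\begin{equation}\label{mom}
\int\jv^2f\,dv\in L^\infty_T(L^1\cap L^\infty),\qquad
F\in L^\infty_T(L^2\cap L^6),
\end{equation}
and $f(t)$ again satisfies Condition \ref{cond}.

\section{Proof of main results}\label{proofs}

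\subsection{Local well-posedness}

\begin{proposition}\label{local}
Under Condition \ref{cond}, system \eqref{VNS} has a strong solution on some
interval $[0,T]$, where $T>0$ depends only on the parameters and on bounds for
$\|u_0\|_{H^1}$, $\|\jv^qf_0\|_\infty$ and $\iint\jv^2f_0$. Strong solutions are
unique on any interval.
\end{proposition}

\begin{proof}
\emph{Existence.} Let $M$ be the right side of \eqref{s1} for $t=\beta=1$. Let
$\mathcal K$ be the set of pairs $(\varrho,H)$ on $(0,T)\times\R^3$ such that
\[
0\le\varrho\le M,\qquad \|\varrho\|_{L^\infty_TL^1}\le\|f_0\|_1,\qquad
\|H\|_{L^2_TL^2}+\|H\|_{L^2_TL^6}\le1 .
\]
This set is convex, and it is compact and metrizable in the weak topology of
$L^2$. Given $(\varrho,H)\in\mathcal K$, let $u$ solve \eqref{NS} with force
$H$, let $E$ be the field generated by $\varrho$, and define $f$ by \eqref{rep}.
Set $\mathcal T(\varrho,H)=(\rho,j-\rho u)$.

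For small $T$ we have $\|b\|_{L^1_TL^\infty}\le C(T^{1/2}+T)\le1$. Lemma
\ref{spread} then gives $\rho\le M$ and bounds $j-\rho u$ in
$L^\infty_T(L^2\cap L^6)$. After reducing $T$, the map $\mathcal T$ sends
$\mathcal K$ into itself.

Let $(\varrho_n,H_n)\rightharpoonup(\varrho,H)$ in $\mathcal K$. By the
Aubin--Lions lemma and the uniqueness in Lemma \ref{locNS}, $u_n\to u$ in
$L^2_TL^\infty_{\rm loc}$. The fields $E_n$ are bounded and equicontinuous in
$x$, and $E_n(\cdot,x)\rightharpoonup E(\cdot,x)$ for each $x$. Thus
\[
\int_0^tb_n(s,Y_n(s))\,ds\to\int_0^tb(s,Y(s))\,ds
\]
whenever continuous curves $Y_n$ converge uniformly to $Y$. By the
Arzel\`a--Ascoli theorem and uniqueness for \eqref{char}, every characteristic
converges. By \eqref{s3} and dominated convergence, $\rho_n\rightharpoonup\rho$
and $j_n\rightharpoonup j$, and then $\rho_nu_n\rightharpoonup\rho u$. So
$\mathcal T$ is weakly continuous. The Schauder--Tychonoff theorem gives a fixed
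point, which is a strong solution.

\emph{Uniqueness.} We combine the arguments of \cite{Loe} and \cite{HMMM}.
Given two strong solutions, drive their characteristics by the same label
$(x,v,B)$, and set
\[
w=u_1-u_2,\qquad S=\int\big(|X_1-X_2|^2+|V_1-V_2|^2\big)\,d\mu .
\]
In this proof, constants may depend on the two solutions. The noise cancels in
$V_1-V_2$, so $|V_1-V_2|\le C$ by \eqref{Vel}. Write
\[
b_1(X_1)-b_2(X_2)=b_1(X_1)-b_1(X_2)+w(X_2)+(E_1-E_2)(X_2).
\]
We use \eqref{p4}, \eqref{p5}, the boundedness of $\rho_2$, and the elementary
inequality $s\Lambda(s)^2\le C(s+S)\Lambda(S)^2$. This yields
\begin{equation}\label{u1}
S'\le C(1+\|\na u_1\|_\infty)\,S\Lambda(S)+C\|w\|_2^2 .
\end{equation}
For the fluid,
\[
\frac12\frac d{dt}\|w\|_2^2+\|\na w\|_2^2\le\|\na u_1\|_\infty\|w\|_2^2+I_1+I_2,
\]
where $I_1+I_2=\int(F_1-F_2)\cdot w\,dx$ and
\begin{align*}
I_1&=\int\big(V_1-u_1(X_1)\big)\cdot\big(w(X_1)-w(X_2)\big)\,d\mu,\\
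I_2&=\int\big(V_1-V_2-u_1(X_1)+u_1(X_2)-w(X_2)\big)\cdot w(X_2)\,d\mu .
\end{align*}
Clearly $I_2\le C(1+\|\na u_1\|_\infty)S^{1/2}\|w\|_2$. For $I_1$, let $m$ be the
Hardy--Littlewood maximal function of $|\na w|$. Then $\|m\|_2\le C\|\na w\|_2$
and $|w(x)-w(y)|\le C|x-y|(m(x)+m(y))$. Also
$|V_1-u_1(X_1)|\le C(1+\|u_1\|_\infty)\langle V_i\rangle$ for both $i=1$ and
$i=2$. By \eqref{mom},
\[
I_1\le C(1+\|u_1\|_\infty)\,S^{1/2}\|\na w\|_2 .
\]
Together with \eqref{u1}, this shows that $Y=S+\|w\|_2^2$ satisfies
\[
Y'\le C\big(1+\|u_1\|_\infty^2+\|\na u_1\|_\infty\big)\,Y\Lambda(Y),\qquad Y(0)=0 .
\]
The coefficient is integrable, so $Y\equiv0$ by Osgood's lemma.
\end{proof}

Strong solutions can be concatenated, by the Markov property of \eqref{char}.
There is therefore a maximal strong solution on an interval $[0,T^*)$. From now
on we fix $T<T^*$.

\subsection{Fundamental energy bound}

Let
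\[
K=\frac12\|u\|_2^2+\frac12\iint|v|^2f,\qquad
\mathcal D=\|\na u\|_2^2+\iint|u-v|^2f .
\]

\begin{proposition}\label{energy}
Every strong solution satisfies
\begin{equation}\label{en}
\sup_{t\le T}\big(K+\|f\|_\infty+\|\rho\|_{5/3}\big)+\int_0^T\mathcal D\,dt\le C_T .
\end{equation}
\end{proposition}

\begin{proof}
Since $\p_t\rho=-\dv j$ with $j\in L^\infty_TL^2$, we have
$\frac\lambda2\frac d{dt}\|\na\Phi\|_2^2=-\int j\cdot E$. We add this to
It\^o's formula for $|V|^2/2$, integrated in $\mu$, and to the energy identity
of the fluid:
\[
\frac d{dt}\Big(K+\frac\lambda2\|\na\Phi\|_2^2\Big)+\mathcal D
=3\sigma\|f_0\|_1-g\iint v_3f .
\]
The right side is at most $C(1+K^{1/2})$. By \eqref{p1} and \eqref{p3},
$\|\na\Phi\|_2^2\le C_TK^{1/2}$. Integration in time gives
\[
\sup_{t\le T}K+\int_0^T\mathcal D\,dt\le C_T\Big(1+\sup_{t\le T}K^{1/2}\Big).
\]
This and \eqref{p1} prove \eqref{en}.
\end{proof}

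\subsection{$L^1_TL^\infty$-bound of $u$}

For a solution $u\in\cX_T$ of \eqref{NS} with $F\in L^2_TL^2$, we write
\begin{equation}\label{AD}
A=\|\na u_0\|_2^2+\int_0^T\|F\|_2^2\,dt,\qquad D=\int_0^T\|\na u\|_2^2\,dt .
\end{equation}
The next estimate is of the type found in \cite{FGT}. What matters for us is the
exponent of $A$.

\begin{lemma}\label{FGT}
With an absolute constant $C$,
\[
\int_0^T\|u\|_\infty\,dt\le C\big(D+T^{1/2}A^{1/4}D^{1/4}\big).
\]
\end{lemma}

\begin{proof}
The function $y=\|\na u\|_2^2$ satisfies the enstrophy inequality
\[
y'+\|\Delta u\|_2^2\le Cy^3+2\|F\|_2^2 .
\]
For $k\in\mathbb Z$, let $J_k=\{t\le T:2^k\le y(t)<2^{k+1}\}$ and
$d_k=2^k|J_k|$. Let $\chi_k(s)$ be the length of $[0,s]\cap[2^k,2^{k+1})$. Since
$(\chi_k(y))'=y'\mathbf 1_{J_k}$ almost everywhere,
\[
\int_{J_k}\|\Delta u\|_2^2\,dt\le a_k+C2^{3k}|J_k|,\qquad
a_k:=\chi_k(y(0))+2\int_{J_k}\|F\|_2^2\,dt .
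\]
Agmon's inequality $\|u\|_\infty\le Cy^{1/4}\|\Delta u\|_2^{1/2}$ and H\"older's
inequality give
\[
\int_{J_k}\|u\|_\infty\,dt
\le C2^{k/4}|J_k|^{3/4}\big(a_k+2^{3k}|J_k|\big)^{1/4}
\le C\big(d_k^{1/4}|J_k|^{1/2}a_k^{1/4}+d_k\big).
\]
We sum in $k$, using $\sum d_k\le D$, $\sum|J_k|\le T$ and $\sum a_k\le2A$.
\end{proof}

\subsection{$L^\infty$-bound of the density}

\begin{proposition}\label{dens}
Every strong solution satisfies $\|\rho\|_{L^\infty_TL^\infty}\le C_T$.
\end{proposition}

\begin{proof}
Put
\[
P=1+\|\rho\|_{L^\infty_TL^\infty}^{1/3},\qquad Q=P^{1/2}.
\]
These numbers are finite, by the definition of a strong solution.

\emph{Step 1: first bounds for the forces.} By the Cauchy--Schwarz inequality,
\begin{equation}\label{Fb}
|F|^2\le\rho\int|u-v|^2f\,dv .
\end{equation}
So \eqref{en} gives $A\le C_TP^3$ and $D\le C_T$. By Lemma \ref{FGT} and
\eqref{p2},
\begin{equation}\label{crude}
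\int_0^T\|u\|_\infty\,dt\le C_TP^{3/4},\qquad \|E\|_\infty\le C_TP^{4/3},\qquad
\int_0^T\|b\|_\infty\,dt\le C_TP^{4/3}.
\end{equation}
If $\lambda=0$, Lemma \ref{spread} now gives $P\le C_TP^{3/4}$ and the proof is
complete. In general we have to improve the bound for $E$.

\emph{Step 2: large noise.} Call a path $B$, and the characteristics it drives,
\emph{regular} if $\xi^*\le Q$. The other paths have probability at most
$C_TQ^{-8}=C_TP^{-4}$. For each of them $\rho^B\le C_TP^4$, by \eqref{s1} and
\eqref{crude}. Hence
\begin{equation}\label{irr}
\rho^{\rm irr}:=\mathbb E\big[\mathbf 1_{\{\xi^*>Q\}}\rho^B\big]\le C_T .
\end{equation}

\emph{Step 3: the field along a regular characteristic.} Fix a regular
characteristic $(X_*,V_*)$. We claim that
\begin{equation}\label{claim}
\int_0^T|E(t,X_*(t))|\,dt
\le C\int_0^T\!\!\int\frac{d\mu\,dt}{|X(t)-X_*(t)|^2}\le C_TP^{2/3}.
\end{equation}
The labels with $\xi^*>Q$ contribute at most $C_T$, by \eqref{irr}, \eqref{p2}
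and \eqref{en}. We consider only regular labels from now on.

By \eqref{crude}, we can divide $[0,T]$ into at most $C_TP^{4/3}/Q=C_TP^{5/6}$
intervals $J=[t_0,t_1]$ such that $|J|\le1$ and $\int_J\|b\|_\infty\,dt\le Q$.
By \eqref{Vel}, every regular characteristic satisfies
\begin{equation}\label{drift}
|V(t)-e^{t_0-t}V(t_0)|\le3Q\qquad\text{for }t\in J .
\end{equation}
Fix $J$ and put $W=V(t_0)-V_*(t_0)$. Call a label \emph{slow} if
$\min\{|V(t_0)|,|W|\}\le40Q$, and \emph{fast} otherwise.

At a time $t\in J$, a slow label has $|V(t)|\le43Q$ or $|V(t)-V_*(t)|\le46Q$.
The spatial density of the slow labels is thus at most $\min\{\rho,C_TQ^3\}$. By
\eqref{p2} and \eqref{en}, their contribution on $J$ is at most
\begin{equation}\label{slow}
C_TQ^{4/3}|J|=C_TP^{2/3}|J| .
\end{equation}

For a fast label, \eqref{drift} gives, for $t\in J$,
\begin{equation}\label{fast}
|V(t)|\le2|V(t_0)|,\qquad
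\frac W{|W|}\cdot\big(V(t)-V_*(t)\big)\ge\frac{|W|}e-6Q\ge Q .
\end{equation}
Let $\ve>0$ and $\delta=\ve|V(t_0)|^{-2}$. We split according to the size of
$s=|X(t)-X_*(t)|$.

If $s\le\delta$, then $|V(t)|\le2(\ve/s)^{1/2}$. At distance $s$ from $X_*(t)$,
the density of such labels is at most $\min\{P^3,C_T(\ve/s)^{3/2}\}$. In polar
coordinates about $X_*(t)$, their contribution on $J$ is at most
\begin{equation}\label{near}
C|J|\int_0^\infty\min\big\{P^3,C_T(\ve/s)^{3/2}\big\}\,ds\le C_T\,\ve P\,|J| .
\end{equation}

If $s>\delta$, we integrate in time first. By \eqref{fast}, the component of
$X-X_*$ in the direction $W/|W|$ increases at a rate at least $Q$. Therefore
\[
\int_J\frac{\mathbf 1_{\{s>\delta\}}}{s^2}\,dt
\le\frac1Q\int_\R\min\{\delta^{-2},\eta^{-2}\}\,d\eta
=\frac{4|V(t_0)|^2}{\ve Q}.
\]
By \eqref{en}, the integral of this quantity in $\mu$ is at most $C_T/(\ve Q)$.

We add this to \eqref{slow} and \eqref{near}, and sum over the intervals $J$. The
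total is at most
\[
C_T\Big(P^{2/3}+\ve P+\frac{P^{5/6}}{\ve P^{1/2}}\Big).
\]
The choice $\ve=P^{-1/3}$ proves \eqref{claim}.

\emph{Step 4: conclusion.} By \eqref{crude} and \eqref{claim}, Lemma
\ref{spread} applies to every regular path with $\beta=C_TP^{3/4}$. Together
with \eqref{irr}, it gives $(P-1)^3\le C_TP^{9/4}$. Hence $P\le C_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Proposition \ref{dens}, \eqref{Fb} and \eqref{crude} bound
$\|F\|_{L^2_TL^2}$, $\|u\|_{L^1_TL^\infty}$ and $\|b\|_{L^1_TL^\infty}$ by $C_T$.
Taking the expectation in \eqref{s2} completes the proof of \eqref{kin}.

Suppose that $T^*<\infty$ and that $\|\na u(t_n)\|_2$ is bounded along a sequence
$t_n\to T^*$. By \eqref{en} and \eqref{kin}, Proposition \ref{local} restarts the
solution at $t_n$ for a time independent of $n$. This contradicts the maximality
of $T^*$.
\end{proof}

\subsection{Estimate of the truncated weighted vorticity}

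This is the only step that uses the symmetry.

\begin{proposition}\label{fluid}
Let $u\in\cX_T$ be an axisymmetric solution of \eqref{NS} without swirl, with
$F\in L^2_TL^2$. With $A$ and $D$ as in \eqref{AD} and an absolute constant $C$,
\begin{equation}\label{H1}
\sup_{t\le T}\|\na u\|_2^2+\int_0^T\|\Delta u\|_2^2\,dt\le CA(1+AD).
\end{equation}
\end{proposition}

For $\ell>0$, let $\cC=\{r<\ell\}$ and $h=\min\{1,\ell^2/r^2\}$, and define
\[
N=\int h\om^2\,dx,\qquad
G=\int_\cC\big(|\na\om|^2+\Om^2\big)\,dx+\ell^2\int_{r>\ell}|\na\Om|^2\,dx .
\]
Both are finite for $u\in H^2$, because
$|\na(\om e_\theta)|^2=|\na\om|^2+\Om^2$. We first bound the stretching near the
axis.

\begin{lemma}\label{axis}
There is an absolute constant $C_1$ such that every divergence-free axisymmetric
field $u\in H^2$ without swirl satisfies
\[
\int_\cC|u_r\,\om\,\Om|\,dx\le C_1(\ell N)^{1/2}G .
\]
\end{lemma}

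\begin{proof}
Let $x=(r,0,z)\in\cC$, and let $y$ have cylindrical coordinates
$(r',\theta',z')$. The Biot--Savart law reads
\[
u_r(x)=\frac1{4\pi}\int\frac{(z-z')\cos\theta'}{|x-y|^3}\,\om(y)\,dy .
\]
On $\{r'\le2\ell\}$ the kernel is at most
$|x-y|^{-2}\le2h(y)^{1/2}|x-y|^{-2}$.

On $\{r'>2\ell\}$ we may subtract the same kernel with $x$ replaced by
$x_0=(0,0,z)$, since its integral in $\theta'$ vanishes. In this region
$|x-x_0|\le\ell\le\frac12|x_0-y|$ and $|x-y|\ge r'/2$. The difference of the two
kernels is therefore at most
\[
\frac{C\ell}{|x-y|^3}\le\frac{C\ell}{r'|x-y|^2}=\frac{Ch(y)^{1/2}}{|x-y|^2}.
\]
Thus $|u_r|\le C|\cdot|^{-2}*(h^{1/2}|\om|)$ in $\cC$, and the
Hardy--Littlewood--Sobolev inequality gives
\[
\|u_r\|_{L^6(\cC)}\le CN^{1/2}.
\]
Next, $\|\om\|_{L^2(\cC)}\le\ell\|\Om\|_{L^2(\cC)}\le\ell G^{1/2}$. The Sobolev
inequality in the cylinder then yields
\[
\|\om\|_{L^6(\cC)}
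\le C\big(\|\na\om\|_{L^2(\cC)}+\ell^{-1}\|\om\|_{L^2(\cC)}\big)\le CG^{1/2}.
\]
By interpolation, $\|\om\|_{L^3(\cC)}\le C\ell^{1/2}G^{1/2}$. The lemma follows
from H\"older's inequality with exponents $6$, $3$ and $2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fluid}]
We may assume $A>0$.

\emph{Step 1: the weighted identity.} We test \eqref{NS} with the
divergence-free field $\varphi=\curl(h\om e_\theta)$. In the components
$(e_r,e_3)$,
\[
\varphi=\frac1r\big(-\p_z(rh\om),\,\p_r(rh\om)\big)=
\begin{cases}
(-\p_z\om,\ \p_r\om+\Om),&r<\ell,\\[1mm]
\ell^2r^{-1}(-\p_z\Om,\ \p_r\Om),&r>\ell.
\end{cases}
\]
In particular $\|\varphi\|_2^2\le2G$. Since $h$ is bounded and Lipschitz and
$u\in\cX_T$, the function $N$ is absolutely continuous and
$N'=2\int\p_tu\cdot\varphi$.

It suffices to compute the viscous and convective terms for smooth $u$. Indeed,
radial mollification preserves the symmetry, and both sides of \eqref{visc} and
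\eqref{conv} below are continuous on $H^2$. From
\[
-\Delta u=(-\p_z\om,\ \p_r\om+\Om)=(-r\p_z\Om,\ r\p_r\Om+2\Om)
\]
we get
\begin{equation}\label{visc}
-\int\Delta u\cdot\varphi\,dx
=G+\int_\cC\frac{\p_r(\om^2)}r\,dx+\ell^2\int_{r>\ell}\frac{\p_r(\Om^2)}r\,dx=G .
\end{equation}
The two extra terms cancel, because they equal
$\pm2\pi\int\om(\ell,z)^2\,dz$.

Next, $u\cdot\na u=\frac12\na|u|^2+\om(u_ze_r-u_re_3)$. Using $\dv u=0$ and
$r^2h=\min\{r^2,\ell^2\}$, we find
\begin{equation}\label{conv}
\begin{aligned}
\int(u\cdot\na u)\cdot\varphi\,dx&=-\int\Om\,u\cdot\na(r^2h\Om)\,dx\\
&=-\frac12\int\Om^2\,u\cdot\na(r^2h)\,dx=-\int_\cC u_r\,\om\,\Om\,dx .
\end{aligned}
\end{equation}
Therefore
\[
\frac12N'+G=\int_\cC u_r\,\om\,\Om\,dx+\int F\cdot\varphi\,dx .
\]
By Lemma \ref{axis} and Young's inequality,
\begin{equation}\label{Nineq}
N'+\frac32G\le2C_1(\ell N)^{1/2}G+4\|F\|_2^2 .
\end{equation}

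\emph{Step 2: the choice of $\ell$.} Define $\ell$ by
$C_1(5\ell A)^{1/2}=\frac14$, so that $\ell^{-1}=CA$. Initially
$N(0)\le\|\na u_0\|_2^2\le A$. As long as $N\le5A$, inequality \eqref{Nineq} gives
$N'+G\le4\|F\|_2^2$, and hence
\begin{equation}\label{Nb}
N(t)+\int_0^tG\,ds\le4A .
\end{equation}
By continuity, \eqref{Nb} holds on all of $[0,T]$.

\emph{Step 3: the enstrophy.} Testing \eqref{NS} with $-\Delta u$ gives
\[
\frac12\frac d{dt}\|\na u\|_2^2+\|\Delta u\|_2^2
=\int u_r\,\om\,\Om\,dx-\int F\cdot\Delta u\,dx .
\]
The part of the first integral over $\cC$ is at most $G/4$, by Lemma \ref{axis}
and the choice of $\ell$. Outside $\cC$ we have $|\Om|=\ell^{-1}h^{1/2}|\om|$. So
the remaining part is at most
\[
\ell^{-1}N^{1/2}\|u\|_6\|\om\|_3
\le CA^{3/2}\|\na u\|_2^{3/2}\|\Delta u\|_2^{1/2}
\le\frac14\|\Delta u\|_2^2+CA^2\|\na u\|_2^2 .
\]
Consequently
\[
\frac d{dt}\|\na u\|_2^2+\|\Delta u\|_2^2
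\le\frac12G+CA^2\|\na u\|_2^2+2\|F\|_2^2 .
\]
We integrate in time and use \eqref{Nb} to obtain \eqref{H1}.
\end{proof}

\subsection{Global existence and higher-order estimates}

\begin{proof}[Proof of Theorem \ref{main1}]
System \eqref{VNS} and the measure $\mathbb W$ are invariant under the matrices
$R$ in \eqref{sym}. By uniqueness, the maximal solution is symmetric. For
$T<T^*$, \eqref{en} and \eqref{kin} give $A+D\le C_T$. Proposition \ref{fluid}
then yields
\[
\sup_{t\le T}\|\na u\|_2^2+\int_0^T\|\Delta u\|_2^2\,dt\le C_T .
\]
By Theorem \ref{main2}, $T^*=\infty$, and \eqref{growth} follows.

Now let the data be smooth, and fix $T$. We write $C^s$ for the H\"older spaces
with $s\notin\mathbb N$. The difference of two characteristics driven by the same
path does not see the noise. All estimates for increments and derivatives of
$(Z^B_t)^{-1}$ are therefore independent of $B$. As in \eqref{s2}, a weight
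$\jv^k$ costs only a factor $C(1+\xi^*)^k$, which is integrable. So, by
\eqref{rep}, any H\"older or Lipschitz regularity of $(Z^B_t)^{-1}$ passes to
$\jv^kf$ for all $k$, and then to $\rho$ and $j$.

Since $b$ is log-Lipschitz, the inverse flow is H\"older continuous with some
exponent $\alpha\in(0,1)$. Thus $\rho\in L^\infty_TC^\alpha$, and
$E\in L^\infty_TC^{1+\alpha}$ by Schauder's estimate. It follows that
$\na b\in L^1_TL^\infty$. The inverse flow, $\rho$ and $j$ are then Lipschitz,
uniformly in $t\le T$.

For the fluid we use
\[
u(t)=e^{t\Delta}u_0+\int_0^te^{(t-\tau)\Delta}\mathbb P
\big(F-\dv(u\otimes u)\big)\,d\tau .
\]
The operator $e^{t\Delta}\mathbb P\dv$ maps $L^3$ to $L^{12}$, and $L^6$ to
$C^{1/4}$, with norm at most $Ct^{-7/8}$ for $t\le T$. Since
$u,F\in L^\infty_TL^6$, we get first $u\in L^\infty_TL^{12}$ and then
$u\in L^\infty_TC^{1/4}$. The same operator maps $C^s$ to $C^{s+1/2}$ with norm at
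most $Ct^{-3/4}$. As $F\in L^\infty_TL^2$, we obtain the implication
\begin{equation}\label{boot}
u,\rho,j\in L^\infty_TC^s\quad\Longrightarrow\quad
u,E\in L^\infty_TC^{s+1/2},\qquad s\in\tfrac14+\tfrac12\mathbb N_0 .
\end{equation}
Two applications of \eqref{boot} give $u,E\in L^\infty_TC^{5/4}$.

For $s>1$, if $u,E\in L^\infty_TC^s$, then the gradient of the inverse flow is
bounded in $C^{s-1}$. Hence $\jv^kf$, $\rho$ and $j$ belong to $L^\infty_TC^s$, and
\eqref{boot} applies again. Induction on $s$ completes the proof.
\end{proof}

\end{document}
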